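\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Lie}{\pounds}
\newcommand{\qed}{\hfill$\Box$\vspace{.3cm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Outflow gauges and the initial-boundary value problem for the Einstein-Christoffel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reula and Sarbach obtained a well posed initial-boundary value problem for a Maxwell model of the Einstein-Christoffel system by means of an elliptic gauge. They conjectured an extension to linearized gravity on stationary backgrounds.

We show that no elliptic equation is needed if the gauge carries the zero speed fields out of the domain. For the model, an algebraic gauge gives well posedness on every smooth bounded domain, with control of the boundary values of the fields. We then prove local well posedness for the full nonlinear Einstein-Christoffel system with prescribed shift and densitized lapse. The boundary conditions preserve the constraints and control the Weyl scalar $\Psi_0$. The only gauge requirement is that the normal observers leave the domain through the timelike boundary. The linearization about any vacuum background in such a gauge is well posed too.
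\end{abstract}

\maketitle

\section{Introduction}

Conditions at an artificial timelike boundary should preserve the constraints, control the incoming radiation, and lead to a well posed problem. These demands have been hard to reconcile for the Einstein-Christoffel (EC) formulations of General Relativity \cite{AY,KST}. Reula and Sarbach \cite{RS} isolated the obstruction in a first order version of Maxwell's equations: static harmonic fields make the gauge-dependent variables grow at a rate proportional to the frequency. They removed these modes by solving a Neumann problem at each time, and proved well posedness for boundaries of nonnegative extrinsic curvature and scalar reflection coefficients. They asked whether a cheaper gauge exists, and conjectured an extension to the EC system linearized about a stationary solution.

Nonlinear theorems are known for other formulations. Friedrich and Nagy \cite{FN} prescribe $\Psi_0$ in a tetrad formulation. Kreiss, Reula, Sarbach and Winicour \cite{KW,KRSW} treat the harmonic Einstein equations, and Maxwell's equations in Lorenz gauge, with first order Sommerfeld conditions; conditions on $\Psi_0$ in harmonic gauge are analyzed with frozen coefficients in \cite{RRS}. Geometric boundary data are studied in \cite{FS,SAL}, and the Bondi-Sachs problem in \cite{Santos}.

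For the EC system, the theorems of \cite{CPRST,AT} concern perturbations of flat space with reflecting conditions. Constraint-preserving conditions involving $\Psi_0$ were constructed and tested in \cite{ST,Kidder}. For a tangential shift, \cite{ST} derives necessary conditions for well posedness and reports weak instabilities. The closest theorem is due to Nagy and Sarbach \cite{NS}. It treats the ADM equations linearized about a flat slab, with a fourth order elliptic equation for the lapse. We are not aware of an earlier well posedness theorem for the EC system with a condition on $\Psi_0$, even in the linear case.

Here we prove such a theorem for the nonlinear equations on an arbitrary smooth bounded domain, and we answer the question about the model. Both results rest on letting the zero speed fields flow out through the boundary. An outward pointing vector field was used in \cite{KRSW} to reduce wave equations to first order, and the sign of the normal shift is known to decide whether the zero speed fields are incoming \cite{Kidder}. What we add is that outflow, imposed as a gauge condition, removes the static modes of \cite{RS}. It also allows the differential boundary conditions to be made algebraic without creating new incoming fields.

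The results are stated in section \ref{sect:MP}. In section \ref{sect:CPBC} we derive the constraint propagation system and analyze the boundary conditions by Fourier-Laplace transformation. Section \ref{sect:EE} contains the energy estimates, and section \ref{sect:existence} the existence proofs.

\section{Model problem and main results}
\label{sect:MP}

Throughout, $\Omega\subset\Real^3$ is a bounded domain with $C^\infty$ boundary. We write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the norms of $L^2(\Omega)$ and $L^2(\partial\Omega)$. Data are called compatible to order $k$ if the time derivatives at $t=0$, computed from the evolution equations, satisfy the boundary conditions and their first $k$ time derivatives.

\subsection{An algebraic gauge for the model problem}

Let $h_{ij}$ be the Euclidean metric and $n$ the outward unit normal. The fields of \cite{RS} are $u=(\rho,A_i,E_i,W_{ij})$. Put $F_{ij}=W_{ij}-W_{ji}$ and define the constraint variables $v=(C,C_{ij},C_{kij})$ by
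\[
C=\rho-\nabla^kE_k,\qquad C_{ij}=W_{ij}-\nabla_iA_j,\qquad
C_{kij}=\nabla_kW_{ij}-\nabla_iW_{kj},
\]
with $C_k=h^{ij}C_{kij}$. Fix a smooth vector field $\xi$ on $\bar\Omega$ such that
\begin{equation}
|\xi|<1\ \text{ on }\bar\Omega,\qquad \xi_n\equiv n_k\xi^k>0\ \text{ on }\partial\Omega.
\label{Eq:xi}
\end{equation}
We choose the scalar potential to be $\phi=-\xi^kA_k$. With $P_j=E_j+\xi^kF_{kj}$, the evolution equations are $\partial_t\rho=\nabla^iJ_i$ and
\begin{align}
(\partial_t+\Lie_\xi)A_j&=P_j,\label{Eq:A}\\
\partial_tE_j&=\nabla^iF_{ij}+\alpha C_j+J_j,\label{Eq:E}\\
(\partial_t+\Lie_\xi)W_{ij}&=\nabla_iP_j-A_k\nabla_i\nabla_j\xi^k-\tfrac{\beta}{2}h_{ij}C.\label{Eq:W}
\end{align}
These are the equations of \cite{RS} for this $\phi$, put back into first order form by adding multiples of $C_{ij}$ and its derivatives. We keep the boundary conditions of \cite{RS}. With $r=\sqrt{\alpha\beta}$ they read
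\begin{align}
V^{(+)}&=c\,V^{(-)},& V^{(\pm)}&=C\mp\tfrac r\beta\,n^kC_k,\label{Eq:BCm1}\\
w^{(+)}&=Sw^{(-)}+q,& w^{(\pm)}_i&=E_i-n_in^kE_k\pm n^kF_{ki}.\label{Eq:BCm2}
\end{align}
Here $c$ is a smooth function on $\partial\Omega$, and $S$ is a smooth field of linear maps of its tangent planes.

\begin{theorem}[Well posedness of the model problem]
\label{Thm:Model}
Let $\alpha\beta>0$, $|c|\le1$ and $|S|<1$, and let $\xi$ satisfy (\ref{Eq:xi}). For smooth data $u_0,J,q$ that are compatible to all orders, the problem (\ref{Eq:A})--(\ref{Eq:BCm2}) has a unique smooth solution for $t\ge0$. There are constants $a,b$, independent of the data, such that $\|v(t)\|^2\le ae^{bt}\|v_0\|^2$ and
\begin{equation}
\|u(t)\|^2+\int_0^t\|(A,E,W)\|_\partial^2\,dt'
\le ae^{bt}\Big[\|u_0\|^2+\|v_0\|^2+\int_0^t\big(\|J\|^2+\|\nabla^iJ_i\|^2+\|q\|^2_\partial\big)dt'\Big].
\label{Eq:ModelEst}
\end{equation}
\end{theorem}

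Compared with the main theorem of \cite{RS}, there is no elliptic equation, no curvature assumption and no condition on $n^kA_k$. The matrix $S$ need not be scalar, and the boundary values of $A,E,W$ are estimated. Our norm contains all of $C_{kij}$ rather than its trace. The two norms are equivalent on the constraint surface.

\subsection{The Einstein-Christoffel system}

Prescribe a smooth shift $N^i$ and a smooth function $Q$ on $[0,T_0]\times\bar\Omega$, and let the lapse be $N=e^Q\sqrt{\det g}$. Indices are now raised with the three-metric $g_{ij}$, whose connection is $D$. We put $\partial^k=g^{kl}\partial_l$ and $\partial_0=N^{-1}(\partial_t-N^k\partial_k)$, acting on components. The Hamiltonian and momentum constraint variables are
\[
H=\tfrac12(R+K^2-K_{ij}K^{ij}),\qquad M_j=D^iK_{ij}-D_jK .
\]
Fix $\eta\ne0$ and set $\gamma=\frac12-\frac2\eta$, $\chi=\frac\eta4-1$. For an array $d_{kij}=d_{kji}$ and a covector $m_j$ define
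\begin{gather*}
d'_j=g^{ab}d_{jab},\qquad d''_j=g^{ab}d_{abj},\qquad e_j(d)=d'_j-d''_j,\\
\Phi(d)_{kij}=\tfrac12d_{kij}+g_{k(i}e_{j)}(d)+\tfrac\gamma2g_{ij}e_k(d),\qquad
\Upsilon(m)_{kij}=\eta\,g_{k(i}m_{j)}+\chi\,g_{ij}m_k .
\end{gather*}
Since $e(\Phi(d))=-\frac2\eta e(d)$, the map $\Phi$ is invertible. Contraction gives
\begin{equation}
\begin{gathered}
\Upsilon(m)'=(\eta+3\chi)m,\qquad \Upsilon(m)''=(2\eta+\chi)m,\qquad
e(\Upsilon(m))=-(2+\tfrac\eta2)m,\\
\Phi(\Upsilon(m))_{kij}=-2g_{k(i}m_{j)}-\gamma g_{ij}m_k .
\end{gathered}
\label{Eq:Alg}
\end{equation}

The extrinsic curvature is defined by
\begin{equation}
\partial_0g_{ij}=-2K_{ij}+2N^{-1}g_{k(i}\partial_{j)}N^k .
\label{Eq:g}
\end{equation}
Let ${\cal R}_{ij}$ be the spatial components of the spacetime Ricci tensor. Up to functions of $(t,x,g,K,\partial g)$, and with $e=e(\partial g)$, one has
\[
R_{ij}-N^{-1}D_iD_jN\simeq-\tfrac12\partial^k\partial_kg_{ij}-\partial_{(i}e_{j)},\qquad
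H\simeq-\tfrac12\partial^ke_k,\qquad \partial_0e_j\simeq2M_j .
\]
Hence there are smooth functions ${\cal N}_{ij},{\cal N}_{kij}$ for which (\ref{Eq:g}) implies the identities
\begin{align}
{\cal R}_{ij}+\gamma g_{ij}H&=-\partial_0K_{ij}-\partial^k\Phi(\partial g)_{kij}+{\cal N}_{ij}(t,x,g,K,\partial g),\label{Eq:I1}\\
\partial_0\Phi(\partial g)_{kij}&=-\partial_kK_{ij}-\Phi(\Upsilon(M))_{kij}+{\cal N}_{kij}(t,x,g,K,\partial g).\label{Eq:I2}
\end{align}
The generalized EC system \cite{KST} for $U=(g_{ij},K_{ij},f_{kij})$ consists of (\ref{Eq:g}) and
\begin{align}
\partial_0K_{ij}&=-\partial^kf_{kij}+{\cal N}_{ij}(t,x,g,K,d),\label{Eq:K}\\
\partial_0f_{kij}&=-\partial_kK_{ij}+{\cal N}_{kij}(t,x,g,K,d),\qquad d\equiv\Phi^{-1}(f).\label{Eq:f}
\end{align}
The choice $\eta=4$ is the system of Anderson and York \cite{AY}. We put $X_{kij}=d_{kij}-\partial_kg_{ij}$ and collect the constraint variables in
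\[
{\cal C}=(H,M_j,X_{kij},\partial_lX_{kij}).
\]

To state the boundary conditions, let $n$ be the outward unit normal with respect to $g$. A tilde indicates that $\partial_kg_{ij}$ has been replaced by $d_{kij}$, and $\partial_l\partial_kg_{ij}$ by $\partial_{(l}d_{k)ij}$. With $X_{lkij}=\partial_ld_{kij}-\partial_kd_{lij}$, define
\begin{align}
\sigma_{ij}&=-(1+2\gamma)g_{ij}\tilde H-\tfrac12g^{ab}(X_{aibj}+X_{ijab}),\qquad
V_j^{(\pm)}=\tilde M_j\pm n^i\sigma_{ij},\label{Eq:sigma}\\
\Psi^{(\pm)}_{AB}&=\Big[\tilde R_{AB}+KK_{AB}-K_{Ak}K^k{}_B\pm n^k\big(\tilde D_kK_{AB}-\tilde D_{(A}K_{B)k}\big)\Big]^{TF}.\label{Eq:Psi}
\end{align}
The indices $A,B$ are tangent to $\partial\Omega$, and $TF$ denotes the trace-free part on $\partial\Omega$. In vacuum, $\Psi^{(+)}$ and $\Psi^{(-)}$ are real forms of the Weyl scalars $\Psi_0$ and $\Psi_4$. We identify the two metrics induced on $\partial\Omega$ by $g$ and $h$ through the positive symmetric isometry between them. Then $\Psi^{(\pm)}$ take values in a fixed bundle.

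The six boundary conditions are
\begin{align}
V_j^{(+)}&=c\,V_j^{(-)},\label{Eq:B1}\\
\Psi^{(+)}&=S\,\Psi^{(-)}+q,\label{Eq:B2}\\
(\partial_0+n^k\partial_k)K&=q_0,\label{Eq:B3}
\end{align}
where $\partial_0K$ is eliminated by the evolution equations. Here $c$ is a smooth function and $S$ a smooth field of linear maps of trace-free symmetric tensors. Conditions (\ref{Eq:B1}) and (\ref{Eq:B2}) are of the type used in \cite{FN,ST}. The choice $c=0$, $S=0$ is of Sommerfeld type, while $c=-1$ imposes the momentum constraint. Condition (\ref{Eq:B3}) fixes the remaining freedom in the slicing. All six conditions are affine in $\partial_kU$, with coefficients depending on $(t,x,U)$.

The decisive quantity is
\[
\nu=-N^kn_k/N ,
\]
the velocity with which the normal observers leave $\Omega$. Its sign is fixed by the prescribed shift, and the boundary is timelike if $|\nu|<1$.

\subsection{Ill posedness for a tangential shift}

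The counterexample of \cite{RS} has a gravitational version, as anticipated there (compare also \cite{ST}). Linearize about Minkowski space with $N^i=0$, $Q=0$. For a harmonic function $\varphi(x)$, the perturbation
\[
\delta K_{ij}=\partial_i\partial_j\varphi,\qquad
\delta g_{ij}=-2t\,\partial_i\partial_j\varphi,\qquad
\delta f_{kij}=-t\,\partial_k\partial_i\partial_j\varphi
\]
solves the evolution equations and the constraints. It also satisfies (\ref{Eq:B1})--(\ref{Eq:B3}) with zero data. For $\varphi=\re e^{\omega(x^1+ix^2)}$ and fixed $t>0$, the ratio $\|\delta U(t)\|_{H^1}/\|\delta U(0)\|_{H^1}$ grows like $\omega t$ as $\omega\to\infty$. So the estimate (\ref{Eq:MainEst}) below fails on every domain for $\nu=0$.

\subsection{Main result}

\begin{theorem}[Well posedness of the Einstein-Christoffel problem]
\label{Thm:Main}
Let $|S|\le1$. Assume either that $c\equiv-1$ and $\eta\neq0$ is arbitrary, or that $|c|\le1$ and $0<\eta<2$. Let $\ell\ge6$ be an integer. Let $U_0\in H^{\ell+3/2}(\Omega)$, with $g$ positive definite on $\bar\Omega$, and $q,q_0\in H^\ell((0,T_0)\times\partial\Omega)$ be compatible to order $\ell-1$. Suppose that
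\begin{equation}
0<\nu<1
\label{Eq:Outflow}
\end{equation}
on $\{0\}\times\partial\Omega$. Then the following statements hold.
\begin{enumerate}
\item[(i)] For some $T>0$, the system (\ref{Eq:g},\ref{Eq:K},\ref{Eq:f}) with the boundary conditions (\ref{Eq:B1})--(\ref{Eq:B3}) has a solution with $U(0)=U_0$ and $U,\partial_kU\in H^\ell((0,T)\times\Omega)$. It satisfies (\ref{Eq:Outflow}) on $[0,T]$ and is unique among $C^2$ solutions.
\item[(ii)] If $\bar U$ is a $C^2$ solution on $[0,T]$ with data $\bar U_0,\bar q,\bar q_0$, then $\delta U=U-\bar U$ satisfies
\begin{equation}
\|\delta U(t)\|^2_{H^1}+\int_0^t\|(\delta U,\partial_k\delta U)\|_\partial^2\,dt'
\le a\Big[\|\delta U(0)\|^2_{H^1}+\int_0^t\|(\delta q,\delta q_0)\|^2_\partial\,dt'\Big].
\label{Eq:MainEst}
\end{equation}
The constant depends on the solutions only through $T$, their $C^2$ norms, and positive lower bounds for $g,\bar g,\nu,1-\nu$.
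\item[(iii)] There is a constant $a'$, depending on $U$, with $\|{\cal C}(t)\|\le a'\|{\cal C}(0)\|$. If $U_0$ satisfies the constraints, the spacetime metric solves Einstein's vacuum equations.
\item[(iv)] Linearize the problem about any smooth solution on $[0,T]\times\bar\Omega$ that satisfies ${\cal C}=0$ and (\ref{Eq:Outflow}). For smooth data compatible to all orders, the linearized problem has a unique smooth solution on all of $[0,T]$. It obeys (\ref{Eq:MainEst}) and preserves the linearized constraints.
\end{enumerate}
\end{theorem}

{\bf Remarks}:
\begin{enumerate}
\item Every smooth vacuum initial data set on $\bar\Omega$ is admissible, since one can always choose a shift satisfying (\ref{Eq:Outflow}). By Lemma \ref{Lem:Constraints} below, all time derivatives of ${\cal C}$ vanish at $t=0$, so compatibility with (\ref{Eq:B1}) is automatic. The other compatibility conditions only fix Taylor coefficients of $q$ and $q_0$.
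\item Outflow does not force the region to shrink. A stationary spacetime with an invariant timelike boundary satisfies (\ref{Eq:Outflow}), and remains stationary, after a suitable tilt $t\mapsto t-\psi(x)$ of the slices near the boundary. In Minkowski space, any $\psi$ with $|\nabla\psi|<1$ and $n\cdot\nabla\psi>0$ will do. Thus (iv) gives the extension to stationary backgrounds expected in \cite{RS}, with a prescribed shift in place of the elliptic shift proposed there.
\end{enumerate}

\section{Constraint-preserving boundary conditions}
\label{sect:CPBC}

This section concerns the EC system. Put $\mu=\frac34\eta-1$, and for a two-tensor $p$ let
\[
({\cal L}p)_{ij}=p_{ij}+\mu\,(p_{ji}-g_{ij}p^k{}_k).
\]
The map ${\cal L}$ is symmetric, with eigenvalues $1+\mu$, $1-\mu$ and $1-2\mu$. It is therefore positive definite exactly when $0<\eta<2$, the range found for the linearized constraints in \cite{CPRST}.

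\subsection{Constraint propagation}

We write $O(X)$ for terms linear in $X$ whose coefficients are smooth functions of $(t,x,U,\partial g)$. The sign $\equiv$ denotes equality up to terms linear in ${\cal C}$ with continuous coefficients.

\begin{lemma}
\label{Lem:Constraints}
Every $C^3$ solution of (\ref{Eq:g},\ref{Eq:K},\ref{Eq:f}) satisfies
\[
\partial_0X=\Upsilon(M)+O(X),\qquad \partial_0H\equiv-\partial^jM_j,\qquad
\partial_0M_j\equiv\partial^i\sigma_{ij},\qquad \partial_0\sigma\equiv{\cal L}(\partial M),
\]
where $(\partial M)_{ij}=\partial_iM_j$.
\end{lemma}

{\bf Proof}: Subtracting (\ref{Eq:I2}) from (\ref{Eq:f}) gives the first equation. From now on $e=e(X)$. By definition,
\[
\tilde H=H-\tfrac12\partial^ke_k+O(X),\qquad X_{lkij}=\partial_lX_{kij}-\partial_kX_{lij}.
\]
Equations (\ref{Eq:I1}) and (\ref{Eq:K}) give
\begin{equation}
{\cal R}_{ij}=-\gamma g_{ij}H+\partial^k\Phi(X)_{kij}+O(X)
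=-\gamma g_{ij}\tilde H+\tfrac12\partial^kX_{kij}+\partial_{(i}e_{j)}+O(X).
\label{Eq:Ric}
\end{equation}
The spatial components of the Einstein tensor are $G_{ij}={\cal R}_{ij}-g_{ij}({\cal R}^k{}_k-H)$. The contracted Bianchi identities read $\partial_0H\equiv-\partial^jM_j$ and $\partial_0M_j\equiv-\partial^iG_{ij}$. Moreover,
\begin{equation}
g^{ab}(X_{aibj}+X_{ijab})=\partial^kX_{ikj}-\partial_iX''_j+\partial_iX'_j-\partial_jX'_i+O(X).
\label{Eq:Curl}
\end{equation}
With $y=X'+e$, equations (\ref{Eq:Ric}) and (\ref{Eq:Curl}) yield
\[
G_{ij}+\sigma_{ij}=\tfrac12\partial^k(X_{kij}-X_{ikj})+\tfrac12(\partial_jy_i-g_{ij}\partial^ky_k)+O(X).
\]
The second derivatives cancel when $\partial^i$ is applied to the right-hand side. This proves the equation for $M_j$.

Finally, (\ref{Eq:Alg}) and the first two equations give $\partial_0\tilde H\equiv\frac\eta4\partial^kM_k$. They also show that $\partial_0$ of (\ref{Eq:Curl}) is
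\[
\equiv-2\partial_iM_j-2\mu\,\partial_jM_i+\tfrac\eta2g_{ij}\partial^kM_k .
\]
Since $(1+2\gamma)\frac\eta4=\frac\eta2-1$, substitution in (\ref{Eq:sigma}) gives the last equation. \qed

\subsection{Fourier-Laplace analysis}

Freeze the coefficients at a boundary point. Choose linear coordinates in which $g_{ij}=\delta_{ij}$, $N=1$, and the domain is $x<0$. Consider modes proportional to $\exp(st+\lambda x+i\omega_Ax^A)$ with $\re s>0$ and $\omega\in\Real^2$. The tangential shift only translates $\mathrm{Im}\,s$, so we omit it. Then $\partial_k$ acts as $\zeta_k$, where $\zeta=(\lambda,i\omega)$, and $\partial_0$ acts as $z=s+\nu\lambda$. A dot denotes the complex bilinear product.

\begin{lemma}
\label{Lem:Root}
Let $0<\nu<1$. Define
\[
\vartheta=\sqrt{s^2+(1-\nu^2)|\omega|^2},\quad\re\vartheta>0,\qquad
\lambda=\frac{\nu s+\vartheta}{1-\nu^2}.
\]
Then $\re\lambda>0$ and $z^2=\zeta\cdot\zeta$. These functions extend continuously to $\re s\ge0$, and for $(s,\omega)\ne0$
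\[
z\ne0,\qquad z+\lambda\neq0,\qquad |z-\lambda|\le\frac{1-\nu}{1+\nu}\,|z+\lambda| .
\]
\end{lemma}

{\bf Proof}: We have
\[
z=\frac{s+\nu\vartheta}{1-\nu^2},\qquad z+\lambda=\frac{s+\vartheta}{1-\nu},\qquad z-\lambda=\frac{s-\vartheta}{1+\nu},
\]
so $z^2-\lambda^2=-|\omega|^2$. The imaginary parts of $s$ and $\vartheta$ have the same sign, whence $\re(s\bar\vartheta)\ge0$. Therefore $|s+k\vartheta|^2\ge|s|^2+k^2|\vartheta|^2$ for $k>0$, and $|s-\vartheta|\le|s+\vartheta|$. Finally, $s$ and $\vartheta$ vanish together only if $\omega=0$. \qed

For $\nu=0$, in contrast, $z$ vanishes at $s=0$. This is the static mode responsible for the counterexample.

For each complex symmetric $\kappa_{ij}$, the principal part of the EC system has the mode with amplitudes
\begin{equation}
g_{ij}=0,\qquad K_{ij}=\kappa_{ij},\qquad f_{kij}=-z^{-1}\zeta_k\kappa_{ij}.
\label{Eq:Mode}
\end{equation}
By the principal part of the boundary conditions we mean the terms containing derivatives of $U$.

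\begin{proposition}
\label{Prop:Kreiss}
Let $\eta,c,S$ be as in Theorem \ref{Thm:Main}, and let $0<\nu<1$, $\re s\ge0$, $(s,\omega)\ne0$. If the mode (\ref{Eq:Mode}) annihilates the principal part of (\ref{Eq:B1})--(\ref{Eq:B3}), then $\kappa=0$.
\end{proposition}

{\bf Proof}: \emph{Constraints.} The amplitude of $\tilde M_j$ is $m_j=\zeta^i\kappa_{ij}-\zeta_j\kappa^i{}_i$. We first show that $m=0$. This is immediate for $c=-1$, so let $0<\eta<2$.

From $e(-2\zeta\otimes\kappa)=2m$ and (\ref{Eq:Alg}) we obtain
\begin{equation}
z\,d=-2\zeta\otimes\kappa+\Upsilon(m).
\label{Eq:dMode}
\end{equation}
Thus $z\tilde H=-\frac z2\zeta\cdot e(d)=\frac\eta4\zeta\cdot m$, and only $\Upsilon(m)$ contributes to $X_{lkij}$. The contraction at the end of the proof of Lemma \ref{Lem:Constraints} now gives $z\sigma={\cal L}(\zeta\otimes m)$. Consequently $\zeta^i\sigma_{ij}=zm_j$.

Let $I=|m|^2+\bar\sigma\cdot{\cal L}^{-1}\sigma\geq0$. These two relations imply $zI=2\zeta^i\re(\bar m^j\sigma_{ij})$. Taking real parts,
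\[
(\re s+\nu\re\lambda)\,I=2\,\re\lambda\;\re(\bar m^jn^i\sigma_{ij}).
\]
Hence $2\re(\bar m^jn^i\sigma_{ij})\ge\nu I$ for $\re s>0$, and by continuity for $\re s\ge0$. Condition (\ref{Eq:B1}) makes the left-hand side nonpositive. So $m=0$.

\emph{Gauge.} Condition (\ref{Eq:B3}) gives $(z+\lambda)\kappa^i{}_i=0$. Therefore $\kappa$ is trace-free and $\zeta^i\kappa_{ij}=0$.

\emph{Radiation.} Choose a real orthonormal tangent frame with $\omega=|\omega|{\bf e}_1$, and put ${\bf e}_*=(\lambda{\bf e}_1-i|\omega|n)/z$. The vectors $\zeta/z,{\bf e}_*,{\bf e}_2$ are orthonormal for the bilinear product. Hence
\[
\kappa=\kappa_+({\bf e}_*\otimes{\bf e}_*-{\bf e}_2\otimes{\bf e}_2)+\kappa_\times({\bf e}_*\otimes{\bf e}_2+{\bf e}_2\otimes{\bf e}_*).
\]
By (\ref{Eq:dMode}), $\tilde R_{ij}=z\kappa_{ij}$. Using $|\omega|^2=\lambda^2-z^2$, we find
\[
\Psi^{(\pm)}_{AB}=\big[(z\pm\lambda)\kappa_{AB}\mp i\omega_{(A}\kappa_{B)k}n^k\big]^{TF}
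=\frac{(z\pm\lambda)^2}{2z}\begin{pmatrix}\kappa_+&\pm\kappa_\times\\ \pm\kappa_\times&-\kappa_+\end{pmatrix}.
\]
Lemma \ref{Lem:Root} gives $|\Psi^{(-)}|\le\big(\frac{1-\nu}{1+\nu}\big)^2|\Psi^{(+)}|$. Since $|S|\le1$, the equation $\Psi^{(+)}=S\Psi^{(-)}$ forces $\Psi^{(+)}=0$. Thus $\kappa=0$. \qed

\section{Energy estimates}
\label{sect:EE}

\subsection{The model problem}

As in \cite{RS}, we estimate the constraints first, then the electromagnetic field, and last the gauge-dependent variables. Let ${\cal D}=\partial_t+\xi^k\nabla_k$. In this subsection, $\equiv$ ignores terms bounded by a constant times $|u|+|v|+|J|$, or by its square in quadratic identities.

\emph{Constraints.} Equations (\ref{Eq:A})--(\ref{Eq:W}) imply
\begin{equation}
\begin{gathered}
\partial_tC=-\alpha\nabla^kC_k,\qquad (\partial_t+\Lie_\xi)C_{ij}=-\tfrac\beta2h_{ij}C,\\
(\partial_t+\Lie_\xi)C_{kij}=-\tfrac\beta2(h_{ij}\nabla_kC-h_{kj}\nabla_iC)-C_{il}\nabla_k\nabla_j\xi^l+C_{kl}\nabla_i\nabla_j\xi^l .
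\end{gathered}
\label{Eq:ModelCons}
\end{equation}
Put $\hat C_{kij}=C_{kij}-\frac12(h_{ij}C_k-h_{kj}C_i)$. Up to terms linear in $v$, we have ${\cal D}C_k=-\beta\nabla_kC$ and ${\cal D}\hat C_{kij}={\cal D}C_{ij}=0$. So (\ref{Eq:ModelCons}) is symmetric hyperbolic, with energy density $\frac12(C^2+I_c)$, where
\[
I_c=\tfrac\alpha\beta C^kC_k+\hat C^{kij}\hat C_{kij}+C^{ij}C_{ij}.
\]
The boundary integrand in the time derivative of the energy is
\[
\tfrac r4\big[(V^{(+)})^2-(V^{(-)})^2\big]-\tfrac12\xi_nI_c\le0 .
\]
This proves the estimate for $v$. The boundary matrix is invertible and has exactly one incoming direction, so (\ref{Eq:BCm1}) is maximally dissipative.

\emph{Electromagnetic field.} The three-form $\theta=dF$ is the cyclic sum of $C_{kij}$. The antisymmetric part of (\ref{Eq:W}) is $(\partial_t+\Lie_\xi)F=dP$, that is,
\begin{equation}
\partial_tF_{ij}=\nabla_iE_j-\nabla_jE_i-\xi^k\theta_{kij}.
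\label{Eq:F}
\end{equation}
Since $\nabla^kE_k\equiv0$ and $dF\equiv0$, the conservation laws for energy and momentum take the form
\begin{align*}
\partial_t\big(\tfrac12|E|^2+\tfrac14|F|^2\big)&\equiv\nabla^i(F_{ij}E^j),\\
\partial_t(F_{ij}E^j)&\equiv\nabla^k\big[F_{kj}F_i{}^j-E_kE_i+h_{ki}(\tfrac12|E|^2-\tfrac14|F|^2)\big].
\end{align*}
Extend $n$ smoothly to $\bar\Omega$ and let ${\cal E}_1=\frac12|E|^2+\frac14|F|^2+\delta\,n^iF_{ij}E^j$. Its boundary integrand is
\[
\tfrac14(1+\delta)|w^{(+)}|^2-\tfrac14(1-\delta)|w^{(-)}|^2-\tfrac\delta2(E_n^2+B_n^2),
\]
where $B$ is the vector dual to $F$. For small $\delta>0$, ${\cal E}_1$ is positive definite in $(E,F)$. Because $\max|S|<1$, the boundary integrand is then at most $-\delta_1(|E|^2+|F|^2)+a_1|q|^2$ with $\delta_1>0$. In particular, the boundary values of $P$ are controlled.

\emph{Gauge-dependent fields.} Define
\[
\Pi_j=P_j-\xi^kW_{kj}=E_j-\xi^kW_{jk},\qquad \Gamma=W^k{}_k+\xi^j\Pi_j .
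\]
From ${\cal D}W_{ij}\equiv\nabla_iP_j$ and (\ref{Eq:E}) we get
\[
{\cal D}W^k{}_k\equiv-\xi^j\partial_tE_j,\qquad
{\cal D}(\xi^i\xi^jW_{ij})\equiv\xi^i\xi^j\nabla_iE_j .
\]
Hence ${\cal D}\Gamma\equiv0$. Also ${\cal D}A_j\equiv0$. Thus ${\cal E}_2=\Gamma^2+|A|^2$ has the boundary integrand $-\xi_n{\cal E}_2$.

Using $C_{kij}\equiv0$, we next find $\partial_tW_{ij}\equiv\nabla_i\Pi_j$, and then $\partial_t\Pi_j\equiv\nabla^iW_{ij}-\nabla_j\Gamma$. The term $\nabla_j\Gamma$ is removed by the substitution
\[
\pi_j=\Pi_j+\frac{\xi_j\Gamma}{1-|\xi|^2},\qquad
\psi_{ij}=W_{ij}-\Big(h_{ij}+\frac{\xi_i\xi_j}{1-|\xi|^2}\Big)\Gamma .
\]
Indeed, since ${\cal D}\Gamma\equiv0$,
\[
\pi_j+\xi^i\psi_{ij}=P_j,\qquad \partial_t\pi_j\equiv\nabla^i\psi_{ij},\qquad {\cal D}\psi_{ij}\equiv\nabla_iP_j .
\]
We now use the wave energy of \cite{KRSW}, ${\cal E}_3=\frac12(|\pi|^2+|\psi|^2)+\xi^i\psi_{ij}\pi^j$. It is positive definite in $(\pi,\psi)$ and satisfies
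\[
\partial_t{\cal E}_3\equiv\nabla^i\big[\psi_{ij}P^j+\tfrac12\xi_i(|\pi|^2-|\psi|^2)\big].
\]
We have $|\pi|\le|P|+|\xi||\psi|$. By (\ref{Eq:xi}), the boundary integrand is therefore at most $-\delta_3(|\pi|^2+|\psi|^2)+a_3|P|^2$ with $\delta_3>0$.

For large $\Lambda$, the density $\rho^2+\Lambda{\cal E}_1+{\cal E}_2+{\cal E}_3$ is equivalent to $|u|^2$. Its boundary integrand is at most $-\delta_4|(A,E,W)|^2+a_4|q|^2$ with $\delta_4>0$. Gronwall's inequality and the estimate for $v$ yield (\ref{Eq:ModelEst}).

\subsection{The Einstein-Christoffel constraints}

\begin{proposition}
\label{Prop:Cons}
Let $\eta,c$ be as in Theorem \ref{Thm:Main}. Every $C^3$ solution on $[0,T]\times\bar\Omega$ that satisfies (\ref{Eq:B1}) and (\ref{Eq:Outflow}) obeys $\|{\cal C}(t)\|\le a'\|{\cal C}(0)\|$.
\end{proposition}

{\bf Proof}: We use the notation of Lemma \ref{Lem:Constraints}. If $0<\eta<2$, set $p=\sigma$ and $\hat p={\cal L}^{-1}\sigma$. Otherwise $c\equiv-1$, and we set
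\[
\Theta=\frac{3X''-X'}{5\eta},\qquad
p_{ij}=\hat p_{ij}=\sigma_{ij}-\mu(\partial_j\Theta_i-g_{ij}\partial^k\Theta_k).
\]
By (\ref{Eq:Alg}), $\partial_0\Theta=M+O(X)$. In both cases $p$ is linear in ${\cal C}$, and Lemma \ref{Lem:Constraints} gives
\[
\partial_0M_j\equiv\partial^ip_{ij},\qquad \partial_0\hat p_{ij}\equiv\partial_iM_j .
\]
In both cases (\ref{Eq:B1}) implies $\tilde M^jn^ip_{ij}\le0$.

Write $\hat p_l$ for the covector with components $\hat p_{lj}$. The quantities
\[
X,\qquad \hat H=H+\hat p^k{}_k,\qquad \hat X_l=\partial_lX-\Upsilon(\hat p_l)
\]
all satisfy $\partial_0(\cdot)\equiv0$. For each $\Lambda>0$, the density
\[
{\cal E}=|M|^2+p\cdot\hat p+\hat H^2+|\hat X|^2+\Lambda|X|^2
\]
is equivalent to $|{\cal C}|^2$, and $\partial_0{\cal E}=2\partial^i(M^jp_{ij})+O(|{\cal C}|^2)$. Up to a positive factor, the boundary integrand in $\frac d{dt}\int_\Omega{\cal E}\,d^3x$ is
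\[
2M^jn^ip_{ij}-\nu{\cal E}\le\mathrm{const}\,|X||p|-\nu{\cal E},
\]
because $M=\tilde M+O(X)$. Since $\nu>0$, this is nonpositive for large $\Lambda$. Gronwall's inequality completes the proof. \qed

\section{Existence}
\label{sect:existence}

\subsection{Proof of Theorem \ref{Thm:Model}}

The estimates, and hence uniqueness, were proven above. For existence we use the following classical result \cite{RM,Secchi}. A linear symmetric hyperbolic system with smooth coefficients, a boundary matrix of constant rank and maximally dissipative boundary conditions has a smooth solution for smooth data compatible to all orders. The two subsystems below inherit compatibility from the full problem. We also note that the backward flow of $\xi$ leaves $\bar\Omega$ invariant. So transport equations for $\partial_t+\Lie_\xi$ are uniquely and smoothly solvable without boundary data.

First, integrate the equation for $\rho$, and solve (\ref{Eq:ModelCons}) with (\ref{Eq:BCm1}) for independent unknowns $C,C_{ij},C_{kij}$. The difference $C_{kij}-\nabla_kC_{ij}+\nabla_iC_{kj}$ is annihilated by $\partial_t+\Lie_\xi$, so it vanishes. The cyclic sum $\theta$ of $C_{kij}$ then satisfies $(\partial_t+\Lie_\xi)\theta=0$.

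Second, solve the Maxwell system (\ref{Eq:E},\ref{Eq:F}) with (\ref{Eq:BCm2}), the sources now being known. The time derivatives of $\rho-\nabla^kE_k-C$ and $dF-\theta$ vanish, so both quantities are zero. In particular, $(\partial_t+\Lie_\xi)F=dP$.

Third, solve (\ref{Eq:A}) and define $W_{ij}=\nabla_iA_j+C_{ij}$. Then (\ref{Eq:W}) holds. The two-form $W_{ij}-W_{ji}$ satisfies the same transport equation as $F$, with the same initial data, so it equals $F$. All equations and boundary conditions are therefore satisfied. \qed

\subsection{Kreiss theory}

For the nonlinear problem we need the standard existence theorem for noncharacteristic boundaries and algebraic boundary conditions. It goes back to Kreiss and Rauch \cite{Kreiss,Rauch}. For constant multiplicities and the quasilinear case see \cite{Met1,Met2} and chapters 9 and 11 of \cite{BGS}. Consider
\begin{equation}
\partial_tw+A^k(t,x,w)\partial_kw={\cal F}(t,x,w)\ \text{ in }\Omega,\qquad
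b(t,x,w)={\bf q}\ \text{ on }\partial\Omega .
\label{Eq:General}
\end{equation}
The coefficients are smooth on an open set ${\cal O}$ containing the graph of the initial data. The hypotheses, required throughout ${\cal O}$, are as follows.
\begin{enumerate}
\item[(H1)] The $A^k$ have a common smooth positive definite symmetrizer, and the eigenvalues of the symbol have constant multiplicities.
\item[(H2)] At boundary points $A^kn_k$ is invertible, and the number of its negative eigenvalues equals the number of components of $b$.
\item[(H3)] At boundary points $|\hat w|\le a|(\partial_wb)\hat w|$ for all $\hat w$ in the stable subspace. The constant is independent of $\re s>0$ and $\omega$, and is locally uniform in ${\cal O}$.
\end{enumerate}
The stable subspace consists of the boundary values of those solutions $e^{st+i\omega_Ax^A}\hat w(x)$ of the frozen principal part that decay into the half space. Its dimension is the number in (H2).

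\begin{theorem}[\cite{Met1,Met2,BGS}]
\label{Thm:Kreiss}
Assume (H1)--(H3).
\begin{enumerate}
\item[(a)] Let $\ell\ge4$, and let $w_0\in H^{\ell+1/2}(\Omega)$ and ${\bf q}\in H^\ell((0,T_0)\times\partial\Omega)$ be compatible to order $\ell-1$. For some $T>0$, problem (\ref{Eq:General}) has a solution $w\in H^\ell((0,T)\times\Omega)$ whose graph lies in ${\cal O}$.
\item[(b)] Suppose the problem is linear, with homogeneous evolution equations, Lipschitz principal and boundary coefficients, and bounded zeroth order coefficients. Then every $H^1$ solution on $[0,T]$ satisfies
\[
\|w(t)\|^2+\int_0^t\|w\|_\partial^2\,dt'\le a\Big[\|w_0\|^2+\int_0^t\|{\bf q}\|^2_\partial\,dt'\Big].
\]
For smooth coefficients and smooth data compatible to all orders, a smooth solution exists on $[0,T]$.
\end{enumerate}
\end{theorem}

Part (a) is often stated without explicit dependence on $(t,x)$. In our application this dependence can be removed by adjoining $(t,x)$ as unknowns transported by $\partial_0$, which adds only outgoing fields.

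\subsection{An extended system with slow auxiliary modes}

The conditions (\ref{Eq:B1})--(\ref{Eq:B3}) become algebraic if $Z_l=\partial_lU$ is introduced as an unknown. Simply differentiating the equations would, however, create new incoming fields. We avoid this by making all auxiliary modes slower than the outflow.

Fix $\varepsilon>0$ smaller than the minimum of $\nu$ on $\{0\}\times\partial\Omega$. Let ${\cal O}$ be defined by positivity of $g$ and, at boundary points, by $\varepsilon<\nu<1$. We suppress the symmetric index pair $ij$ and write $Z_l=(Z^g_l,Z^K_l,Z^f_{lk})$. Replace (\ref{Eq:K}) by
\[
\partial_0K=-\varepsilon^2\partial^kf_k-(1-\varepsilon^2)g^{kl}Z^f_{kl}+{\cal N}.
\]
Together with (\ref{Eq:g}) and (\ref{Eq:f}), this has the form
\begin{equation}
\partial_tU+A_\varepsilon^k(t,x,U)\partial_kU={\cal G}(t,x,U,Z).
\label{Eq:Ext1}
\end{equation}
The operator on the left is symmetric hyperbolic, with energy density $|g|^2+|K|^2+\varepsilon^2|f|^2$. Its speeds relative to the normal observers are $0$ and $\pm\varepsilon$, so all its characteristic fields are outgoing.

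With $\delta_l=\partial/\partial x^l+Z_l\cdot\partial/\partial U$, we evolve $Z$ by
\begin{equation}
\partial_tZ_l+A_\varepsilon^k\partial_kZ_l-\frac{\partial{\cal G}}{\partial Z_k}\,\partial_lZ_k
=\delta_l{\cal G}-(\delta_lA^k_\varepsilon)Z_k .
\label{Eq:Ext2}
\end{equation}
In the boundary conditions we replace $\partial_lU$ by $Z_l$. They then take the form
\begin{equation}
b\equiv B^l(t,x,U)Z_l+b_0(t,x,U)=(0,q,q_0).
\label{Eq:Ext3}
\end{equation}
We may regard $b$ as $\Real^6$-valued. Indeed, the bundle of trace-free symmetric tensors on $\partial\Omega$ is oriented with even Euler class, so its sum with a trivial line bundle is trivial.

\begin{proposition}
\label{Prop:Equiv}
If $U$ is a $C^2$ solution of the EC problem, then $(U,\partial_lU)$ solves (\ref{Eq:Ext1})--(\ref{Eq:Ext3}). Conversely, a $C^2$ solution of (\ref{Eq:Ext1})--(\ref{Eq:Ext3}) with graph in ${\cal O}$ and $Z_l=\partial_lU$ at $t=0$ satisfies $Z_l=\partial_lU$ at all times. Then $U$ solves the EC problem.
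\end{proposition}

{\bf Proof}: The first statement is the chain rule. For the second, put $Y_l=Z_l-\partial_lU$ and subtract $\partial_l$ of (\ref{Eq:Ext1}) from (\ref{Eq:Ext2}). The terms containing $\partial{\cal G}/\partial Z_k$ cancel, and we are left with
\[
\partial_tY_l+A^k_\varepsilon\partial_kY_l
=Y_l\cdot\frac{\partial{\cal G}}{\partial U}-(\delta_lA_\varepsilon^k)Y_k-\Big(Y_l\cdot\frac{\partial A^k_\varepsilon}{\partial U}\Big)\partial_kU .
\]
This is a homogeneous symmetric hyperbolic system for $Y$ with no incoming fields. The energy estimate gives $Y=0$. \qed

\begin{proposition}
\label{Prop:Hyp}
The problem (\ref{Eq:Ext1})--(\ref{Eq:Ext3}) for $w=(U,Z)$ satisfies (H1)--(H3). Moreover, the $U$-component of the stable subspace vanishes.
\end{proposition}

{\bf Proof}: The principal part is block diagonal. It consists of the operator in (\ref{Eq:Ext1}), the equation $\partial_0Z^g_l=0$, and six copies of
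\begin{equation}
\partial_0Z^K_l=-\varepsilon^2\partial^kZ^f_{lk}-(1-\varepsilon^2)\partial_l\,\mathrm{tr}Z^f,\qquad
\partial_0Z^f_{lk}=-\partial_kZ^K_l .
\label{Eq:Block}
\end{equation}
This block is symmetrized by $|Z^K|^2+\varepsilon^2|Z^f|^2+(1-\varepsilon^2)(\mathrm{tr}Z^f)^2$. For a unit covector, the square of its symbol acts on $Z^K$ as $1$ in the longitudinal direction and as $\varepsilon^2$ in the two transverse directions. The speeds are therefore $\pm1$ (simple), $\pm\varepsilon$ (double) and $0$ (sixfold). This proves (H1).

The eigenvalues of $N^{-1}A^kn_k$ are $\nu$, $\nu\pm\varepsilon$ and $\nu\pm1$. None is zero. Only $\nu-1$ is negative, and its multiplicity is six. This proves (H2).

With the root of Lemma \ref{Lem:Root}, the amplitudes
\[
\hat U=0,\qquad \hat Z^g=0,\qquad \hat Z^K_l=\zeta_l\kappa,\qquad \hat Z^f_{lk}=-z^{-1}\zeta_l\zeta_k\kappa
\]
give decaying solutions of (\ref{Eq:Block}), because $\zeta\cdot\zeta=z^2$. They form a six-dimensional space, which must be the whole stable subspace. They are the gradients of the modes (\ref{Eq:Mode}). Hence Proposition \ref{Prop:Kreiss} shows that $\kappa\mapsto(\partial_wb)\hat w$ is injective on the compact set $\re s\ge0$, $|s|^2+|\omega|^2=1$. By Lemma \ref{Lem:Root}, $\hat w$ depends continuously on $(s,\omega)$ there, and on the frozen coefficients. Compactness and homogeneity give (H3). \qed

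\subsection{Proof of Theorem \ref{Thm:Main}}

(i) Take $w_0=(U_0,\partial_lU_0)\in H^{\ell+1/2}(\Omega)$. The time derivatives of $w$ at $t=0$ are those of $(U,\partial_lU)$ computed from the EC system. So the data for the extended problem are compatible to order $\ell-1$. Proposition \ref{Prop:Hyp} and Theorem \ref{Thm:Kreiss}(a) give a solution $w\in H^\ell$, which is of class $C^3$ because $\ell\ge6$. By Proposition \ref{Prop:Equiv}, $U$ solves the EC problem. Uniqueness follows from (ii).

(ii) Both $w=(U,\partial U)$ and $\bar w=(\bar U,\partial\bar U)$ are $C^1$ solutions of the extended problem. Their difference solves a homogeneous linear system with principal coefficients $A^k(t,x,w)$ and bounded zeroth order coefficients. By (\ref{Eq:Ext3}) and the mean value theorem, its boundary condition is
\[
B^l(t,x,U)\,\delta Z_l+B(t,x)\,\delta U=(0,\delta q,\delta q_0),
\]
with a $C^1$ matrix $B$. The second term does not affect (H3), since the $U$-component of the stable subspace vanishes. Theorem \ref{Thm:Kreiss}(b) now gives (\ref{Eq:MainEst}).

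(iii) The estimate is Proposition \ref{Prop:Cons}. If ${\cal C}=0$, then $H=0$ and $M_j=0$, and (\ref{Eq:Ric}) gives ${\cal R}_{ij}=0$. These are all the vacuum equations.

(iv) Choose $\varepsilon$ below the minimum of $\nu$ on $[0,T]\times\partial\Omega$, and linearize the extended problem about the background. Its coefficients are smooth and satisfy (H1)--(H3). Theorem \ref{Thm:Kreiss}(b) gives existence on $[0,T]$, uniqueness and the estimate. The background has $Y=0$ and ${\cal C}=0$. Therefore the homogeneous systems for $Y$ and ${\cal C}$ linearize to the same systems for $\delta Y$ and $\delta{\cal C}$. The proofs of Propositions \ref{Prop:Equiv} and \ref{Prop:Cons} show that $\delta Z_l=\partial_l\delta U$ and that the linearized constraints are preserved. \qed

\section{Conclusions}

The growing modes of \cite{RS} arise because a static harmonic field, concentrated at the boundary, is integrated along curves that stay at the boundary. In an outflow gauge these curves cross the boundary layer, and no derivative is lost. For the Maxwell model this replaces the elliptic gauge by an algebraic one and removes the restriction on the shape of the domain. For General Relativity it gives a well posed nonlinear problem for the EC system with constraint preservation and control of $\Psi_0$. The counterexample in section \ref{sect:MP} shows that the hypothesis $\nu>0$ cannot be weakened to $\nu\ge0$.

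The nonlinear theorem is local in time, and its boundary data refer to the chosen gauge; we make no claim of geometric uniqueness. We also leave open whether a tangential shift, determined by an elliptic equation as proposed in \cite{RS}, yields a well posed problem.

\end{document}
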